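# Closed 6-manifolds with finite cyclic fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** All manifolds are smooth. Wall and Jupp classified closed simply connected 6-manifolds with torsion-free homology. We extend their classification to fundamental group $\mathbb Z/n$, for every $n$. When $\pi_2$ is torsion free with trivial action, *the cubic form, the classes $p_1$ and $w_2$ and the Euler characteristic remain complete invariants*, and we determine their possible values. For spin manifolds whose $\pi_2$ is a permutation module we also give a classification, apart from one extremal case. It involves new mod 2 invariants when $4\mid n$. The results apply to Calabi–Yau threefolds with cyclic fundamental group and to free cyclic actions on simply connected 6-manifolds. The proofs combine modified surgery with a cancellation theorem for $S^3\times S^3$.

## 1. Introduction and main results

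The problem is described in §1.1, the results are stated in §1.2, and the proof is outlined in §1.3.

### 1.1. The classification problem in dimension 6

Unless stated otherwise, manifolds are closed, connected and oriented, diffeomorphisms and group actions preserve orientation, and coefficients are integers.

**Definition of an admissible system.** A *system* $(A,F,p,w)$ consists of a finitely generated abelian group $A$, a symmetric trilinear form $F\colon A^3\to\mathbb Z$, a homomorphism $p\colon A\to\mathbb Z$ and an element $w\in A/2A$. It is *admissible* if
$$F(W,W,W)\equiv p(W)\pmod{48}\qquad\text{for every }W\in A\text{ representing }w.$$
The system of a 6-manifold $M$ is given by
$$A=H^2(M),\qquad F(x,y,z)=\langle xyz,[M]\rangle,\qquad p(x)=\langle p_1(M)x,[M]\rangle,\qquad w=w_2(M).$$
For the manifolds whose systems we use, $w_2$ lies in $A/2A$. Their systems are admissible by the index theorem for $\mathrm{spin}^c$ Dirac operators.

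**Theorem 1.1** (Wall [Wa66], Jupp [Ju73]). *Simply connected 6-manifolds with torsion-free homology are classified up to diffeomorphism by $b_3$ and the isomorphism class of the system. Every even $b_3\ge0$ occurs together with every admissible system having $A$ free.*

Zhubr removed the assumption on torsion [Zh00]. Theorem 1.1 is the standard tool for identifying Calabi–Yau threefolds. It does not apply to their free quotients, and this gap is noted in [CMM24] and [G+23, §2]. So it is natural to ask *which invariants replace those of Wall when the fundamental group is finite*.

For cyclic fundamental group and $\pi_2=0$, the answer was given by Su and Yang [SY19]. That is the closest earlier result. It excludes all Kähler threefolds. For arbitrary $\pi_2$, Kreck's theory [Kr99] reduces the classification up to connected sum with copies of $S^3\times S^3$ to a bordism problem. For finite $\pi_1$ it gives an actual diffeomorphism when one of the manifolds already has two such summands; see also [CS11].

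### 1.2. Main results

Throughout, $G$ is a cyclic group of order $n\ge2$. Let $\mathcal M_n$ be the class of 6-manifolds with fundamental group $G$ for which $\pi_2$ is torsion free and carries the trivial action.

**Theorem 1.2.** *(a) Let $M,M'\in\mathcal M_n$. An isomorphism $\varphi\colon H^2(M')\to H^2(M)$ is induced by a diffeomorphism $M\to M'$ if and only if $\varphi$ preserves $F,p,w$ and $\chi(M)=\chi(M')$.*

*(b) A system $(A,F,p,w)$ and an integer $\chi$ are realized by a manifold in $\mathcal M_n$ if and only if $A\cong\mathbb Z/n\oplus\mathbb Z^r$ for some $r$, the system is admissible, and $\chi$ is even and non-positive.*

Our second result allows a non-trivial action. Let $I$ be a finite $G$-set with $s$ free orbits. An orbit is called *doubly even* if its length and the order of its stabilizer are both even. Such orbits exist only when $4\mid n$.

An *$I$-manifold* is a simply connected 6-manifold $N$ with torsion-free homology, together with

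- a free $G$-action such that $N/G$ is spin, and
- a basis $(x_i)_{i\in I}$ of $H^2(N)$ such that $gx_i=x_{gi}$.

For each doubly even orbit $O\subset I$, an invariant $\delta_O(N)\in\mathbb Z/2$ is defined in §2.2.

**Theorem 1.3.** *(a) Let $N,N'$ be $I$-manifolds. Assume that $\chi(N/G)<2s$, or that each orbit in $I$ is free or a point. There is an equivariant diffeomorphism $N\to N'$ matching the bases if and only if*

- *the forms $F,p$ of $N$ and of $N'$ agree in these bases,*
- *$\chi(N)=\chi(N')$, and*
- *$\delta_O(N)=\delta_O(N')$ for every doubly even orbit $O$.*

*(b) The invariants take the following values, independently of each other. The number $\chi(N/G)$ is any even integer $\le2s$. The $\delta_O$ are arbitrary. The pair $(F,p)$ is any sum $\sum_{g\in G}g(F_0,p_0)$ with $(\mathbb Z^I,F_0,p_0,0)$ admissible.*

For prime $n$ the assumption in (a) always holds.

**Corollary 1.4.** *(a) Consider Calabi–Yau threefolds $X$ with $\pi_1(X)\cong G$ such that $H_*(\widetilde X)$ is torsion free and $b_2(\widetilde X)=b_2(X)$. Two of them are diffeomorphic if and only if they have the same Euler characteristic and there is an isomorphism of the groups $H^2/\mathrm{Tors}$ preserving the cubic form and the pairing with $c_2$.*

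*(b) Let $N$ be a simply connected Calabi–Yau threefold in a product of projective spaces. Assume that $H_*(N)$ is torsion free, that $\chi(N)<0$, and that the hyperplane classes form a basis of $H^2(N)$. Let $G$ act freely on $N$ by automorphisms of the product. Then the diffeomorphism type of $N/G$ is determined by the permutation action on the factors, by $\chi(N)$, by $F$ and $c_2$ in this basis, and, when $4\mid n$, by the $\delta_O$.*

**Corollary 1.5.** *Let $N$ be a simply connected 6-manifold with torsion-free homology and system $(A,F,p,w)$. It admits a free $G$-action that is trivial on $A$ if and only if*
$$\chi(N)\le0,\qquad 2n\mid\chi(N),\qquad (A,F/n,p/n,w)\text{ is an admissible system}.$$
*In that case, up to equivariant diffeomorphism, there are two such actions if $n$ is even and $N$ is spin, and one otherwise.*

For example, the quintic threefold has $A=\mathbb Z$ and $F(1,1,1)=5$. So every free action of a non-trivial finite cyclic group on it is smoothly conjugate to the linear $\mathbb Z/5$-action on the Fermat quintic.

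The invariants $\delta_O$ cannot be omitted.

**Corollary 1.6.** *The manifold $\#2(S^2\times S^4)\,\#\,3(S^3\times S^3)$ has two free $\mathbb Z/4$-actions which induce isomorphic actions on $H^2$ and whose quotients are spin but not diffeomorphic.*

We do not classify manifolds with non-cyclic fundamental group or with other modules $\pi_2$. The case $\chi(N/G)=2s$ of Theorem 1.3.a also remains open when $I$ has an orbit that is neither free nor a point.

### 1.3. An approach to the classification

First we show that the listed invariants determine the bordism class of $M$ over its Postnikov 2-type. Next we construct in each bordism class a model with the largest possible Euler characteristic. By Kreck's theorem, $M$ and the model become diffeomorphic after adding copies of $S^3\times S^3$.

It remains to cancel these copies. If $\chi(M)$ is not maximal, the model leaves one spare copy. We show that one suffices, using the transvection method of Bass [Ba73] and Hambleton–Kreck [HK93]. If $\chi(M)$ is maximal, there is no spare copy, but $G$ acts trivially on $H_3$ of the universal cover. Then the Euclidean algorithm reduces the problem to the group $L^s_7(G)$.

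**Plan of the paper.** In §2 we state the lemmas and deduce the main results from them. The bordism computations and the models are in §3. Cancellation is proved in §4, which is independent of §3.

## 2. Definitions of the invariants and proofs modulo lemmas

### 2.1. Main notation

Denote by

- $t$ a generator of $G$, and by $\Lambda$ the ring $\mathbb Z[G]$ with the involution $\bar g=g^{-1}$;
- $E$ the manifold $S^3\times S^3$;
- $r$ the number of elements of $I$, and by $T$ the torus $U(1)^I$;
- $P$ the classifying space $B(T\rtimes G)$.

There is a fibration $BT\to P\to BG$ with a section. The only non-zero homotopy groups of $P$ are $\pi_1=G$ and $\pi_2=\mathbb Z^I$.

By Shapiro's lemma $H^3(G;\mathbb Z^I)=0$. So every manifold $M$ with $\pi_1=G$ and $\pi_2=\mathbb Z^I$ has a 3-connected map to $P$ inducing these identifications. If $G$ acts trivially on $I$, then $s=0$ and $P=BG\times BT$. In that case $H^2(M)\cong\mathbb Z/n\oplus\mathbb Z^r$ and $H^2(M;\mathbb Z/2)=H^2(M)/2$.

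**Definition of $\Omega_k(X;W)$ and of a marking.** For $W\in H^2(X)$ let $L_W$ be the complex line bundle with Chern class $W$. Let $\Omega_k(X;W)$ be the bordism group of possibly disconnected $k$-manifolds $M$ with a map $c\colon M\to X$ and a spin structure on $TM\oplus c^*L_W$. Put $\Omega_k(X):=\Omega_k(X;0)$. The formulas of §1.1 assign forms $F,p$ on $H^2(X)$ to each element of $\Omega_6(X;W)$.

Such a structure on a connected 6-manifold, with $X=P$ and $c$ 3-connected, is called a *marking*. This is a normal 2-smoothing in the sense of [Kr99]. A diffeomorphism is *marked* if it commutes with the maps to $P$ up to homotopy.

**Theorem 2.1** (Kreck [Kr99, Theorem C and Theorem 2]). *If marked manifolds $M,M'$ represent the same element of $\Omega_6(P;W)$ and $\chi(M)=\chi(M')$, then there is a marked diffeomorphism $M\#kE\to M'\#kE$ for some $k$.*

### 2.2. Definition of the $\delta$-invariant

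Let $O\subset I$ be a doubly even orbit of length $\ell$. Choose $i\in O$ and put
$$h:=t^{\ell/2},\qquad j:=hi,\qquad K:=\langle h\rangle,\qquad K_0:=\langle h^2\rangle.$$
The group $K_0$ fixes $i$ and $j$ and has even order. So there is a character $\xi$ of $T\rtimes K_0$ with $\xi|_T=z_i/z_j$ and $\xi(h^2)=-1$.

Let $R_O$ be the induced 2-dimensional representation of $T\rtimes K$. Its determinant is $1$ on $T$ and is $-\xi(h^2)=1$ on $h$. Hence $R_O$ takes values in $SU(2)$.

For a spin 6-manifold $M\to P$, take the covering induced from $B(T\rtimes K)\to P$. On it, consider the Dirac operator twisted by the bundle associated with $R_O$. Let $\delta_O(M)$ be the complex dimension, modulo 2, of the space of positive harmonic spinors.

This is the mod 2 index of a quaternionic bundle in dimension 6. It is a $KO$-characteristic number [AS71], so it defines a homomorphism
$$\delta_O\colon\Omega_6(P)\to\mathbb Z/2.$$
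For an $I$-manifold $N$ put $\delta_O(N):=\delta_O(N/G)$, using a marking that induces the given identifications of $\pi_1$ and $\pi_2$. Lemma 2.4.a shows that this is well defined.

### 2.3. Bordism, models and cancellation

**Lemma 2.2** (Tori; proved in §3.1). *For every torus $T$ and every $W\in H^2(BT)$ we have $\Omega_5(BT;W)=0$. The forms $(F,p)$ identify $\Omega_6(BT;W)$ with the group of pairs for which $(H^2(BT),F,p,W)$ is admissible. Each class is represented by a 3-connected map $Y\to BT$ with $b_3(Y)=0$.*

**Lemma 2.3** (Trivial action; proved in §3.1). *An element of $\Omega_6(BG\times BT;W)$ is determined by its forms $F,p$.*

Passing to the $G$-covering defines a *transfer* $\Omega_6(P)\to\Omega_6(BT)$.

**Lemma 2.4** (Permutation action; proved in §3.2). *(a) The map $\Omega_6(BT)\to\Omega_6(P)$ is onto. An $I$-manifold $N$ determines a class $[N/G]\in\Omega_6(P)$ which is independent of the marking chosen in §2.2.*

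*(b) The invariants $\delta_O$ map the kernel of the transfer isomorphically onto $\bigoplus_O\mathbb Z/2$, where $O$ runs over the doubly even orbits.*

**Lemma 2.5** (Models; proved in §3.3). *Every class in the image of $\Omega_6(BT;W|_{BT})\to\Omega_6(P;W)$ contains a marked manifold with Euler characteristic $2s$.*

**Theorem 2.6** (Cancellation; proved in §4). *Let $M,M_0$ be marked manifolds with a marked diffeomorphism $M\#kE\to M_0\#kE$. There is a marked diffeomorphism $M\to M_0$ in each of the following cases:*

*(a) $M_0$ has a connected summand $E$;*

*(b) $G$ acts trivially on $H_3(\widetilde M_0)$.*

### 2.4. Proofs of the main results assuming lemmas

**Proposition 2.7.** *(a) Every marked manifold $M$ has even Euler characteristic, and $\chi(M)\le2s$.*

*(b) Every class as in Lemma 2.5 contains a marked manifold with any given even Euler characteristic $\chi\le2s$. This manifold is unique up to marked diffeomorphism if $\chi<2s$, or if each orbit in $I$ is free or a point.*

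*Proof.* (a) The number $\chi(M)$ is even because $b_3(M)$ is. Let $\rho$ be a non-trivial character of $G$, and let $m_j(\rho)$ be its multiplicity in $H_j(\widetilde M;\mathbb C)$. The action on $\widetilde M$ is free, so
$$\chi(M)=\sum_j(-1)^jm_j(\rho)=2m_2(\rho)-m_3(\rho).\tag{1}$$
For faithful $\rho$ we have $m_2(\rho)=s$.

(b) Take a model $M_0$ from Lemma 2.5. The manifolds $M_0\#gE$, $g\ge0$, realize all the required Euler characteristics. By Theorem 2.1, any marked manifold in the same class with the same $\chi$ is stably diffeomorphic to $M_0\#gE$. If $g>0$, apply Theorem 2.6.a.

Suppose that $g=0$ and that each orbit is free or a point. Then $m_2(\rho)=s$ for every non-trivial $\rho$, so $m_3(\rho)=0$ by (1). The group $H_3(\widetilde M_0)$ is torsion free by Poincaré duality. Hence $G$ acts trivially on it, and Theorem 2.6.b applies. ∎

*Proof of Theorem 1.2.* Take $P=BG\times BT$.

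(b) The conditions are necessary by §1.1, §2.1 and Proposition 2.7.a. Conversely, identify $A$ with $H^2(P)$ and choose $W$ representing $w$. The forms $F,p$ vanish on torsion, so $(H^2(BT),F,p,W|_{BT})$ is admissible. Apply Lemma 2.2 and Proposition 2.7.b.

(a) Necessity is clear. Let $X$ be a complex with finite fundamental group. The Bockstein identifies $H^1(X;\mathbb Z/n)$ with the $n$-torsion of $H^2(X)$. So homotopy classes of maps $X\to P$ correspond bijectively to homomorphisms $H^2(P)\to H^2(X)$. Taking $X=P$, we see that every automorphism of $H^2(P)$ is induced by a self-equivalence.

Hence there are 3-connected maps $c\colon M\to P$ and $c'\colon M'\to P$ with $c^*=\varphi c'^*$. Since $\varphi$ preserves $w$, both extend to markings with the same $W$. By Lemma 2.3 the two bordism classes coincide with each other, and with the class from $BT$ used in the proof of (b). Proposition 2.7.b gives a marked diffeomorphism, and this induces $\varphi$. ∎

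*Proof of Theorem 1.3.* (a) Necessity follows from Lemma 2.4.a. Conversely, the transfer of $[N/G]$ is $[N]$, which is determined by $(F,p)$ by Lemma 2.2. So $[N/G]=[N'/G]$ by Lemma 2.4.b.

By Lemma 2.4.a and Proposition 2.7.b there is a marked diffeomorphism $N/G\to N'/G$. Its lifts are equivariant, and one of them matches the bases.

(b) The composition $\Omega_6(BT)\to\Omega_6(P)\to\Omega_6(BT)$ is $\sum_{g\in G}g$. So the assertion follows from Lemmas 2.2 and 2.4 and Proposition 2.7. ∎

*Proof of Corollary 1.4.* A Calabi–Yau threefold has $w_2=0$ and $p_1=-2c_2$. In (a) the manifolds belong to $\mathcal M_n$, and an isomorphism of the groups $H^2/\mathrm{Tors}$ lifts to $H^2$. Apply Theorem 1.2.

In (b) the group $G$ permutes the hyperplane classes. It preserves the holomorphic 3-form by the holomorphic Lefschetz formula, so $N/G$ is spin. Apply Theorem 1.3. ∎

*Proof of Corollary 1.5.* For a quotient $M=N/G$, the map $H^2(M)\to A$ is onto. Its kernel is the torsion subgroup $\mathrm{Hom}(G,\mathbb Q/\mathbb Z)$; let $v$ be a generator. The invariants of $M$ are $F/n$, $p/n$, $\chi(N)/n$ and a lift of $w$ to $H^2(M)/2$. So the existence criterion follows from Theorems 1.2.b and 1.1, and every lift of $w$ is realized.

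For odd $n$ the lift is unique. For even $n$ there are two lifts, differing by $v$. If $w\ne0$, they are exchanged by an automorphism $x\mapsto x+f(x)v$, where $f\colon A\to\mathbb Z$ is odd on $w$. If $w=0$, one lift gives a spin quotient and the other does not.

Finally, a diffeomorphism of quotients that fixes $v$ lifts to an equivariant diffeomorphism. Apply Theorem 1.2.a. ∎

*Proof of Corollary 1.6.* Take $G=\mathbb Z/4$, and let $I$ be one orbit of length 2. By Lemma 2.4.b the kernel of the transfer has two elements. Represent them by models with $\chi=0$.

Both universal covers are spin, with $b_2=2$, $b_3=6$ and $F=p=0$. By Theorem 1.1 they are diffeomorphic to the stated manifold. One quotient is null-bordant over $P$ for every marking. The other has a marking that is not null-bordant. ∎

## 3. Proofs of lemmas

### 3.1. Bordism of tori and the trivial action (Lemmas 2.2 and 2.3)

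In the Atiyah–Hirzebruch spectral sequence for $\Omega_*(X;W)$, the differentials $d_2$ from rows 0 and 1 are dual to $Sq^2+W$. In row 0 they are preceded by reduction modulo 2 [Te93].

*Proof of Lemma 2.2.* The only non-zero term of total degree 5 is $E^2_{4,1}=H_4(BT;\mathbb Z/2)$. After a change of basis, $W$ is congruent to $0$ or $x_1$ modulo 2. The complex $(\mathbb F_2[x_1,\dots,x_r],Sq^2+W)$ is then a tensor product of complexes $\mathbb F_2[x]$, with differential $x^j\mapsto jx^{j+1}$ or $x^j\mapsto(j+1)x^{j+1}$. It is exact in positive degrees. So $E^3_{4,1}=0$ and $\Omega_5(BT;W)=0$.

By surgery below the middle dimension, every class in $\Omega_6(BT;W)$ is represented by a 3-connected map $Y\to BT$. Then $Y$ is simply connected with torsion-free homology.

Suppose that $F=p=0$. By Theorem 1.1, $Y$ is a connected sum of linear $S^4$-bundles over $S^2$ and copies of $E$. It bounds a boundary connected sum of disc bundles, over which the map to $BT$ and the twisted spin structure extend. So $(F,p)$ is injective on $\Omega_6(BT;W)$. The remaining assertions follow from the realization part of Theorem 1.1. ∎

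For a circle bundle $S\to X$ with Euler class $e$, the Thom isomorphism gives the exact sequence
$$\Omega_{k-1}(X;W+e)\to\Omega_k(S;W)\to\Omega_k(X;W).\tag{2}$$

*Proof of Lemma 2.3.* The space $BG\times BT$ is a circle bundle over $X=\mathbb CP^\infty\times BT$, and $W$ is pulled back from $X$. Take $k=6$ in (2). By Lemma 2.2 the left-hand group is zero, and the right-hand group is detected by $(F,p)$. ∎

In particular, $\Omega_6(BG)=0$.

### 3.2. The permutation action (Lemma 2.4)

*Proof of (a).* The section $BG\to P$ gives a spectral sequence
$$H_a(G;\widetilde\Omega_b(BT))\ \Rightarrow\ \Omega_{a+b}(P,BG).$$
We have $\Omega_6(P,BG)=\Omega_6(P)$, because $\Omega_6(BG)=0$ and $BG$ is a retract of $P$.

The operation $Sq^2$ is injective on $H^2(BT;\mathbb Z/2)$. So the differentials recalled in §3.1, together with Lemma 2.2, give the following:

- $\widetilde\Omega_b(BT)=0$ for $b=0,1,3,5$;
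- $\widetilde\Omega_2(BT)=\mathbb Z^I$;
- $\widetilde\Omega_4(BT)$ is the group of even symmetric bilinear forms on $H^2(BT)$.

The last group is a permutation module. A basis is formed by the forms whose only non-zero value on basis vectors is $x_i^2=2$ or $x_ix_j=1$. A cyclic group has no homology in positive even degrees with coefficients in a permutation module. Hence the coinvariants $\Omega_6(BT)_G$ map onto $\Omega_6(P)$.

Two markings that induce the same identifications differ by a self-equivalence of $P$ which is the identity on $\pi_1$ and $\pi_2$, and by a change of spin structure given by a class in $H^1(P;\mathbb Z/2)$. Both operations fix the image of $\Omega_6(BT)$. So they act trivially on $\Omega_6(P)$. ∎

*Proof of (b).* For $w=0$, admissibility says that
$$J(x):=\frac{4F(x,x,x)-p(x)}{24}$$
is an integer for every $x$. Expanding $J(x+y)$ shows that $\Omega_6(BT)$ has the following independent coordinates:

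- $F(x_i,x_i,x_i)\in\mathbb Z$ and $J(x_i)\in\mathbb Z$, for each $i$;
- $(F(x_i,x_i,x_j),F(x_i,x_j,x_j))\in D:=\{(a,b)\in\mathbb Z^2:a\equiv b\bmod 2\}$, for each pair $\{i,j\}$;
- $F(x_i,x_j,x_k)\in\mathbb Z$, for each triple $\{i,j,k\}$.

The group $G$ permutes these coordinates. An element interchanging $i$ and $j$ acts on $D=\mathbb Z(1,1)\oplus\mathbb Z(1,-1)$ with signs $+$ and $-$.

Consequently the torsion of $\Omega_6(BT)_G$ is a sum of groups of order 2, one for each $G$-orbit of interchanged pairs. There is one such orbit of pairs in each orbit $O\subset I$ of even length. A generator is the class $Y_O$ with coordinate $(1,-1)$ at one interchanged pair $\{i,j\}\subset O$ and all other coordinates zero.

The kernel of $\sum_g g$ on $\Omega_6(BT)_G$ is the torsion subgroup. So by (a), the kernel of the transfer is generated by the images of the $Y_O$. It remains to prove the following two claims.

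**Claim 1.** *Let $O$ be doubly even and let $O'$ have even length. Then $\delta_O(Y_{O'})=1$ if and only if $O'=O$.*

For $Y\to BT$, the covering used in §2.2 consists of copies of $Y$ indexed by $G/K$. On each copy the twisting bundle is $L\oplus L^{-1}$, where $c_1(L)$ is the corresponding translate of $x_i-x_j$.

In dimension 6, complex conjugation identifies positive harmonic spinors twisted by $L^{-1}$ with negative ones twisted by $L$. So each copy contributes the ordinary index $J(c_1(L))$ modulo 2. Thus
$$\delta_O(Y)\equiv\sum_{g\in G/K}J(x_{gi}-x_{gj})\pmod2.$$
Now
$$J(x_i-x_j)=J(x_i)-J(x_j)-\tfrac12\bigl(F(x_i,x_i,x_j)-F(x_i,x_j,x_j)\bigr).$$
For $Y_{O'}$ this is odd exactly when $\{i,j\}$ is the pair defining $Y_{O'}$. This proves Claim 1.

**Claim 2.** *If $O$ has even length and its stabilizer has odd order, then $Y_O$ vanishes in $\Omega_6(P)$.*

Here the involution in $G$ interchanges $i$ and $j$. By naturality we may assume that $G=\mathbb Z/2$ and $I=\{i,j\}$. We show that $\Omega_6(P)$ is then torsion free.

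Put $C:=\mathbb CP^\infty$ and $X:=(C\wedge C)\wedge_GEG_+$. The inclusion $C\vee C\subset C\times C$, together with $\Omega_6(BG)=0$, gives an exact sequence
$$\Omega_6(C)\to\Omega_6(P)\to\widetilde\Omega_6(X).$$
The first map followed by the transfer is injective, as the coordinates above show. So it suffices to prove that $\widetilde\Omega_6(X)$ is torsion free.

The subspace $X_0:=(S^2\wedge S^2)\wedge_GEG_+$ is the Thom space of $\mathbb C\oplus L_v$ over $BG$, where $v$ generates $H^2(BG)$. Hence $\widetilde\Omega_6(X_0)=\Omega_2(BG;v)$.

Apply (2) to the circle bundle $BG\to C$. Since $\Omega_1^{\mathrm{Spin}^c}=0$, the group $\Omega_2(BG;v)$ embeds in $\Omega_2^{\mathrm{Spin}^c}\cong\mathbb Z$. The latter is detected by the Chern number, and $v$ is a torsion class. So $\widetilde\Omega_6(X_0)=0$.

The space $X/X_0$ is 5-connected. Its group $H_6$ is $\mathbb Z$, because $G$ interchanges the two 6-cells of $C\wedge C$. Therefore $\widetilde\Omega_6(X)$ embeds in $\mathbb Z$. ∎

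### 3.3. Construction of the models (Lemma 2.5)

Represent the given class in $\Omega_6(BT;W|_{BT})$ by a manifold $Y$ as in Lemma 2.2. Then $\chi(Y)=2+2r$.

Map the lens space $S^3/G$ to $BG\subset P$, and let $Q$ be the sphere bundle of $L_W\oplus\mathbb C$ over it. The lens space is parallelizable. So $Q$ has a twisted spin structure that extends over the disc bundle, and $Q$ is null-bordant over $(P;W)$. Also $\pi_1(Q)=G$, $\pi_2(Q)=0$ and $\chi(Q)=0$.

Thus $Q\#Y$ represents the required class and has Euler characteristic $2r$. Its map to $P$ is an isomorphism on $\pi_1$. On $\pi_2$ it induces the surjection
$$\Lambda\otimes\mathbb Z^I\to\mathbb Z^I,\qquad g\otimes y_i\mapsto y_{gi},$$
where $(y_i)$ is the standard basis.

The kernel is generated over $\Lambda$ by the $r$ elements $k_i:=t\otimes y_i-1\otimes y_{ti}$. If the orbit of $i$ is free, then $\sum_{m=0}^{n-1}t^{-m-1}k_{t^mi}=0$. So $r-s$ generators suffice.

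Represent these generators by disjoint embedded 2-spheres. Their normal bundles are trivial, because $w_2$ is pulled back from $P$. Surgery on them preserves $\pi_1$ and the bordism class, and kills exactly this kernel. Each surgery lowers $\chi$ by 2. The result is a marked manifold with $\chi=2s$. ∎

## 4. Proof of the Cancellation Theorem 2.6

### 4.1. Frames

Let $Z$ be a marked manifold and put $V:=H_3(\widetilde Z)$. The equivariant intersection form $\lambda\colon V\times V\to\Lambda$ is linear in the first variable and satisfies $\lambda(y,x)=-\overline{\lambda(x,y)}$. Put
$$\Theta_0:=\{a+\bar a:a\in\Lambda\},\qquad\Theta:=\Theta_0+\mathbb Z.$$
Note that $a\bar a\in\Theta$ for every $a\in\Lambda$.

**Definition of $q\colon V\to\Lambda/\Theta$.** Every element of $V$ is represented by an immersed 3-sphere. Let $q$ be Wall's self-intersection invariant [Wa99, Theorem 5.2], which lies in $\Lambda/\Theta_0$, reduced modulo $\Theta$.

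This is well defined, for two reasons.

- Homotopic immersions differ by a regular homotopy and local double points. The latter change the invariant by integers.
- The kernel of $\pi_3(Z)\to V$ is generated by Hopf maps into embedded 2-spheres. These lie in simply connected open sets, so their invariants are integers. They also pair trivially under $\lambda$.

Wall's identities give
$$q(x+y)=q(x)+q(y)+\lambda(x,y),\qquad q(ax)=a\,q(x)\,\bar a,\qquad\lambda(x,x)=c-\bar c$$
for any lift $c\in\Lambda$ of $q(x)$. An *isometry* is an automorphism of $V$ preserving $\lambda$ and $q$.

**Definition of a frame and of $Z_{\mathbf h}$.** A *frame* is a tuple $\mathbf h=(e_1,f_1,\dots,e_k,f_k)$ in $V$ such that
$$\lambda(e_i,f_j)=\delta_{ij},\qquad\lambda(e_i,e_j)=\lambda(f_i,f_j)=0,\qquad q(e_i)=q(f_i)=0.$$
It spans an orthogonal direct summand of $V$.

By adding local double points and applying the Whitney trick, we represent $\mathbf h$ by embedded spheres. Their only intersections are one transverse point in each pair. The normal bundles are trivial because $\pi_2(SO_3)=0$. So each pair has a punctured copy of $E$ as a neighbourhood.

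Replace these neighbourhoods by discs and call the result $Z_{\mathbf h}$. Then $Z=Z_{\mathbf h}\#kE$ and $H_3(\widetilde Z_{\mathbf h})=\mathbf h^\perp$. The manifold $Z_{\mathbf h}$ inherits a marking.

**Definition of equivalent frames.** To *stabilize* means to replace $Z$ by $Z\#E$ and append the new standard pair to each frame. Isometries are extended by the identity. Two frames are *equivalent* if, after some stabilizations, they are joined by a sequence of the following moves:

1. change the $f_i$, keeping all the $e_i$;
2. replace one pair $(e_i,f_i)$ by $(f_i,-e_i)$, or by $(ge_i,gf_i)$ with $g\in G$.

**Lemma 4.1.** *Up to marked diffeomorphism, $Z_{\mathbf h}$ depends only on the equivalence class of $\mathbf h$.*

*Proof.* Surgery on one core sphere of a punctured $E$, with any framing, gives a contractible manifold with boundary $S^5$. This is a disc, and every diffeomorphism of $S^5$ extends over $D^6$. So $Z_{\mathbf h}$ is the result of surgery on either of the two families of spheres.

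Let $(S_i,S_i^*)$ represent $(e_i,f_i)$, and let $(U_i,U_i^*)$ represent $(e_i,f_i')$. By the Whitney trick, an ambient isotopy of the second system makes $U_i$ meet $S_j^*$ transversely in $\delta_{ij}$ points. Then surgery on the $S_i^*$ and surgery on the $U_i$ give diffeomorphic manifolds. This proves independence of the chosen spheres and invariance under move 1. Move 2 does not change the spheres, and stabilization does not change $Z_{\mathbf h}$.

All these diffeomorphisms come from isotopies and from modifications near 3-spheres. A 2-skeleton can be pushed off these spheres. The homotopy class of a map to $P$ is determined on the 2-skeleton, so the diffeomorphisms are marked. ∎

### 4.2. Transvections

Fix a frame $\mathbf h$. Let $\Gamma$ be the set of isometries $\gamma$ such that $\gamma\mathbf h$ is equivalent to $\mathbf h$. Isometries preserve equivalence, so $\Gamma$ is a group. If $\gamma\in\Gamma$ and $\gamma\mathbf h'$ is equivalent to $\mathbf h$, then so is $\mathbf h'$. Moves 1 and 2 show:

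> (∗) an isometry that fixes at least one member of each pair of $\mathbf h$ belongs to $\Gamma$.

We use two kinds of isometries, as in [Ba73].

First, suppose that $q(u)=0$ and $\lambda(u,v)=0$, and let $c\in\Lambda$ lift $q(v)$. Put
$$\sigma_{u,v,c}(x):=x+\lambda(x,u)v+\bigl(\lambda(x,v)+c\lambda(x,u)\bigr)u.$$
The identities of §4.1 show that this is an isometry fixing $u$, with inverse $\sigma_{u,-v,-\bar c}$. We call it a *transvection along $u$*.

For a frame $(e,f)$ and $v,y$ orthogonal to it,
$$\begin{aligned}\sigma_{e,v,c}(y+ae+bf)&=(y-bv)+(a+\lambda(y,v)-cb)e+bf,\\ \sigma_{f,v,c}(y+ae+bf)&=(y+av)+ae+(b+\lambda(y,v)+ca)f.\end{aligned}\tag{3}$$

Second, given any frame of length $m$ and $B\in GL_m(\Lambda)$, let $H(B)$ act by $B$ on the $e$-coordinates, by $(\bar B^{\,\mathsf T})^{-1}$ on the $f$-coordinates, and trivially on the orthogonal complement. If $B$ is elementary, then $H(B)$ fixes a member of each pair.

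We also use that $SK_1(\Lambda)=0$ for cyclic $G$ [Ol88]. Thus a matrix of determinant 1 is stably a product of elementary matrices.

**Lemma 4.2.** *Let $U\oplus\langle e,f\rangle\subset V$ be an orthogonal sum, where $(e,f)$ is a frame. Let $x=y+ae+bf$ with $y\in U$. Let $S$ be a finite set of maximal ideals of $\Lambda$, none of which contains the ideal generated by $a$, $b$ and $\lambda(y,U)$. Then a product of transvections (3) with $v\in U$ takes $x$ to a vector whose coordinate $a$ lies in no ideal of $S$.*

*Proof.* The ideal in the statement is $\lambda(x,U\oplus\langle e,f\rangle)$, so it is preserved by these transvections.

Suppose that $a,b\in\mathfrak m$ for some $\mathfrak m\in S$. Choose $v\in U$ with $\lambda(y,v)\notin\mathfrak m$. After multiplying $v$ by a scalar, we may assume that $\lambda(y,v)$ lies in all the other ideals of $S$. By (3), $\sigma_{e,v,c}$ makes $(a,b)$ non-zero modulo $\mathfrak m$. It keeps $(a,b)$ non-zero modulo any other ideal of $S$ for which this already held. So we may assume that $(a,b)$ is non-zero modulo every ideal of $S$.

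Now treat the sets $\{\mathfrak m,\bar{\mathfrak m}\}$, $\mathfrak m\in S$, one at a time. Choose $d\in\Lambda$ congruent to 1 modulo $\mathfrak m$ and $\bar{\mathfrak m}$, and to 0 modulo all other ideals of $S\cup\bar S$. Then $d\bar d\in\Theta$. The transvections with $v=0$ and $c=\pm d\bar d$ generate the action of $SL_2(\mathbb Z)$ on $(a,b)$ modulo $\mathfrak m$ and $\bar{\mathfrak m}$. They do not change $(a,b)$ modulo the other ideals.

Each ideal of $S$ contains at most one of $a$, $b$, $a+b$. So one of these three elements lies outside the at most two ideals of $S\cap\{\mathfrak m,\bar{\mathfrak m}\}$. Use $SL_2(\mathbb Z)$ to make it the first coordinate. ∎

### 4.3. One spare summand (Theorem 2.6.a)

By induction we may assume that $k=1$. Put $Z:=M_0\#E$. We have frames $\mathbf h=(e_2,f_2)$ and $\mathbf h'=(e',f')$ with $Z_{\mathbf h}=M_0$ and $Z_{\mathbf h'}=M$. The spare summand gives a frame $(e_1,f_1)$ orthogonal to $\mathbf h$. Write
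$$V=V''\oplus\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle,\qquad e'=v+a_1e_1+b_1f_1+a_2e_2+b_2f_2.$$
We have $\lambda(e',V)=\Lambda$. By move 1 and Lemma 4.1, it suffices to take $e'$ to $e_2$ by elements of $\Gamma$. We keep the notation for the coordinates as $e'$ changes.

Choose a finite set $S_0$ of maximal ideals such that each minimal prime of $\Lambda$ is contained in one of them. The ring $\Lambda$ is Noetherian of dimension 1. So an element lying in no ideal of $S_0$ lies in only finitely many maximal ideals.

*Step 1.* Apply Lemma 4.2 to the pair $(e_2,f_2)$ and its orthogonal complement, so that $a_2$ lies in no ideal of $S_0$. Then use an elementary $H(B)$ to replace $a_1$ by $a_1+ca_2$. By the Chinese remainder theorem we can choose $c$ so that $a_1$ also lies in no ideal of $S_0$.

*Step 2.* Let $S_1$ consist of $S_0$ and the finitely many maximal ideals containing both $a_2$ and $b_2$. Lemma 4.2 applies to $v+a_1e_1+b_1f_1$, with $U=V''$ and $S=S_1$. Its transvections do not change $a_2,b_2$. Afterwards, the set $S_2$ of maximal ideals containing $a_1$ is finite, and none of its members contains both $a_2$ and $b_2$.

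*Step 3.* Apply Lemma 4.2 to $a_2e_2+b_2f_2$, with $U=0$ and $S=S_2$. This does not change $a_1$. Now $a_1$ and $a_2$ generate the unit ideal.

All isometries used so far belong to $\Gamma$ by (∗).

*Step 4.* Since $\Lambda$ is commutative, some $B\in SL_2(\Lambda)$ takes $(a_1,a_2)$ to $(0,1)$. After stabilization $B$ is a product of elementary matrices, so $H(B)\in\Gamma$ by (∗). Hence we may assume that $e'=y+e_2+bf_2$ with $y\in\mathbf h^\perp$.

By (3), a transvection $\sigma_{f_2,-y,c}$ takes this vector to $e_2+b'f_2$. The condition $q(e')=0$ gives $b'\in\Theta$. Finally, $\sigma_{f_2,0,-b'}$ takes it to $e_2$. ∎

### 4.4. No spare summand (Theorem 2.6.b)

We need the following known facts on odd-dimensional surgery groups.

**(L1)** [Wa99, Chapter 6]. We have $L^s_7(G)=SU/RU$. Here $SU$ is the stable group of automorphisms of $\Lambda^{2k}$ that have zero Whitehead torsion and preserve $\lambda$ and
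$$q_0\Bigl(\sum a_ie_i+b_if_i\Bigr):=\sum a_i\bar b_i\in\Lambda/\Theta_0.$$
The normal subgroup $RU$ is generated by the interchange $(e_1,f_1)\mapsto(f_1,-e_1)$ and by the elements that preserve the span of the $e_i$ and act on it with zero torsion.

**(L2)** [Bak75], [Wa76], [HT00]. The group $L_7^s(G)$ is zero for odd $n$ and has order 2 for even $n$. It is the image of $L^s_7$ of the infinite cyclic group, under the homomorphism sending a generator to $t$.

**(L3)** [Ra73]. The group $L^s_7$ of the infinite cyclic group is generated by the product of the circle with the rank 2 form $K$ of Arf invariant 1. This product is represented by the automorphism $t\oplus1$ of the hyperbolic form $K\oplus(-K)$.

*Proof of Theorem 2.6.b.* Put $Z:=M_0\#kE$. Take frames $\mathbf h,\mathbf h'$ of length $k$ with $Z_{\mathbf h}=M_0$ and $Z_{\mathbf h'}=M$. Write $V=V_0\oplus\Lambda^{2k}$, where $V_0=\mathbf h^\perp$ has trivial $G$-action.

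Let $\varepsilon\colon\Lambda\to\mathbb Z$ be the augmentation. The group
$$\overline V:=V\otimes_\Lambda\mathbb Z=V_0\oplus\mathbb Z^{2k}$$
carries the alternating form $\omega:=\varepsilon\lambda$.

The group $\Gamma$ contains $Sp_{2k}(\mathbb Z)$. Indeed, the latter is generated by the interchanges, the maps $\sigma_{e_i,0,1}$ and the integer elementary $H(B)$.

For $u\in\{e_i,f_i\}$ and $v\in V_0$, choose a lift $c$ of $q(v)$ with $\varepsilon(c)=0$. This is possible because $\mathbb Z\subset\Theta$. Then $\sigma_{u,v,c}$ belongs to $\Gamma$ and induces on $\overline V$ the map
$$\tau_{u,v}(x):=x+\omega(x,u)v+\omega(x,v)u.$$

*Step 1. After applying an element of $\Gamma$ to $\mathbf h'$, the two frames have the same image in $\overline V$.*

In this step we work in $\overline V$. Using $Sp_{2k}(\mathbb Z)$, bring $e_1'$ to the form $v+de_1$, with $v\in V_0$ and $d\in\mathbb Z$.

Choose $v'\in V_0$ such that $\omega(v,v')$ generates the ideal $\omega(v,V_0)$. This integer is coprime to $d$, because $\omega(e_1',f_1')=1$. After applying $\tau_{f_1,v'}$, the $\mathbb Z^{2k}$-component of $e_1'$ is the primitive vector $de_1+\omega(v,v')f_1$. Use $Sp_{2k}(\mathbb Z)$ to get $e_1'=v''+e_1$ with $v''\in V_0$. Then $\tau_{f_1,-v''}$ gives $e_1'=e_1$.

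Let $y$ be the $V_0$-component of $f_1'$. The map $\tau_{e_1,y}$ fixes $e_1$ and removes this component. An element of $Sp_{2k}(\mathbb Z)$ fixing $e_1$ then gives $f_1'=f_1$. The other vectors of $\mathbf h'$ now lie in $V_0\oplus\mathbb Z^{2k-2}$, and we continue by induction.

*Step 2. We have $\mathbf h'=\alpha\mathbf h$ for some $\alpha\in SU$.*

The map $V_0\to\overline V$ is injective. So by Step 1, the vectors of $\mathbf h'$ have zero $V_0$-component in $V$ itself. Hence $\mathbf h'=\alpha\mathbf h$ for an isometry $\alpha$ of $\Lambda^{2k}$ with $\varepsilon(\alpha)=1$.

The difference $q_0(\alpha x)-q_0(x)$ lies in $\Theta/\Theta_0\cong\mathbb Z/2$. This group is detected by $\varepsilon$ modulo 2, so $\varepsilon(\alpha)=1$ implies that $\alpha$ preserves $q_0$.

The element $u:=\det\alpha$ satisfies $u\bar u=1$. The coefficient of 1 in $u\bar u$ is the sum of the squares of the coefficients of $u$. Hence $u\in\pm G$. Since $SK_1(\Lambda)=0$, the Whitehead torsion of $\alpha$ is zero.

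*Step 3. The group $SU$ is contained in $\Gamma$, after stabilization.*

Consider an element of $RU$ that preserves the span of the $e_i$ with zero torsion. It is the product of some $H(B)$ and an isometry fixing all the $e_i$. Here $B$ is stably a product of elementary matrices and diagonal matrices with entries in $\pm G$. So $RU\subset\Gamma$ by (∗) and move 2.

By (L1)–(L3), the group $SU$ is generated by $RU$ and the automorphism $t\oplus1$ of $K\oplus(-K)$. The bilinear forms underlying $K$ and $-K$ are both standard symplectic forms over $\mathbb Z$. So this automorphism is conjugate, by an element of $Sp_4(\mathbb Z)\subset\Gamma$, to the map multiplying one pair of the frame by $t$. That map belongs to $\Gamma$ by move 2.

Thus $\alpha\in\Gamma$, and $\mathbf h'$ is equivalent to $\mathbf h$. Lemma 4.1 gives a marked diffeomorphism $M\to M_0$. ∎
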